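\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathcal G}
\newcommand{\ee}{\mathrm e}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\hn}{\hat\nu}

\begin{document}

\title[Fractal curvature measures via gap distributions]{Fractal curvature
measures of self-conformal subsets of the line via limits of gap distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
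We give a short proof of the theorem of Kesseb\"ohmer and Kombrink that the
average fractal curvature measures of a self-conformal subset of the line are
explicit multiples of the conformal measure, and that no averaging is needed in
the nonlattice case. The proof uses the Ruelle--Perron--Frobenius theorem for one
real potential and martingale convergence. It uses no renewal theorem, complex
transfer operator or Tauberian theorem. In the lattice case we show that the
fractal curvature measures do not exist if the maps are $\mathcal C^{1+\alpha}$
with $\alpha$ larger than the dimension $\delta$. This includes the known analytic
case. The same assertion for all $\alpha>0$, made in the preprint version of the
theorem, is false: for every $\delta\in(0,1)$ we construct a counterexample with
$\alpha=\delta$.
\end{abstract}
\maketitle

\section{Brief Introduction}

The fractal curvature measures of Winter \cite{Winter} describe a fractal through
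the geometry of its thin neighbourhoods. On the line there are two of them. One
records the boundary points of the neighbourhoods, and the other records their
length and localises the Minkowski content. Both are governed by the gaps of the
set, as in the work of Lapidus and Pomerance \cite{LP} and Falconer
\cite{Falconer} on Minkowski measurability.

For self-conformal subsets of $\R$ these measures were determined by
Kesseb\"ohmer and Kombrink \cite{KK10,KK12}, who later also treated graph directed
systems \cite{KK15}. They count gaps with Lalley's renewal theorems \cite{Lalley},
which rest on the spectral theory of complex transfer operators. They then sharpen
the lattice renewal theorem to obtain averages, and pass from boundary points to
length by results of Rataj and Winter \cite{RW}. The counting theorems of
Pollicott and Urba\'nski \cite{PU} use the same spectral theory together with the
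Ikehara--Wiener theorem. Bohl \cite{Bohl} obtains the average measures, in any
dimension, from the ergodic theory of the two-sided shift.

We take a more direct route. We record the positions and logarithmic lengths of
all gaps in a single measure and study the limits of its translates. A weight
which is conserved along the tree of gaps shows that such limits exist and
determines their normalisation. A density point argument shows that in the
nonlattice case they are translation invariant. For averages this invariance is
automatic. Both curvature measures are then read off by integration.

The outline comes from Feller's proof of the classical renewal theorem
\cite[Chapter XI]{Feller}, and Kesten \cite{Kesten} used a related scheme for
Markov chains. Our Lemma \ref{lem:period} plays the part which the Choquet--Deny
theorem \cite{CD} plays there. Applying the scheme to the gaps themselves removes
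the need both for a general renewal theorem and for a reduction to it.

Section \ref{sec:results} contains the statements and compares them with earlier
versions. Section \ref{sec:prelim} introduces the gaps and their weights. The main
theorem is proved in Section \ref{sec:proof}. Section \ref{sec:special} treats two
kinds of lattice systems of low regularity, one of which refutes a clause of the
theorem as first stated in \cite{KK10}.

\section{Main Results}\label{sec:results}

Write $\lambda^0$ for counting measure, $\lambda^1$ for Lebesgue measure and
$Y_\e$ for the closed $\e$-neighbourhood of a nonempty compact set $Y\subset\R$.

\begin{defn}\label{def:curv}
Put $C_0(Y_\e,\cdot):=\lambda^0(\partial Y_\e\cap\cdot)/2$ and
$C_1(Y_\e,\cdot):=\lambda^1(Y_\e\cap\cdot)$. For $k\in\{0,1\}$ let $s_k(Y)$ be the
infimum of all $s$ with $\e^sC_k(Y_\e,\R)\to0$ as $\e\to0$. The \emph{$k$-th
fractal curvature measure} and its \emph{average} version are the weak limits
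\begin{align*}
C_k^f(Y,\cdot)&:=\lim_{\e\to0}\e^{s_k(Y)}C_k(Y_\e,\cdot),\\
\widetilde C_k^f(Y,\cdot)&:=\lim_{T\searrow0}\frac1{|\ln T|}
 \int_T^1\e^{s_k(Y)}C_k(Y_\e,\cdot)\frac{\mathrm d\e}{\e},
\end{align*}
when they exist. For a Borel set $B$, the upper and lower limits of
$\e^{s_k(Y)}C_k(Y_\e,B)$ are denoted by $\overline C{}_k^f(Y,B)$ and
$\underline C_k^f(Y,B)$.
\end{defn}

Let $X$ be a nondegenerate compact interval, $\Sigma:=\{1,\dots,N\}$ with $N\ge2$,
and $\alpha\in(0,1]$. By a \emph{$\mathcal C^{1+\alpha}$ system} we mean a family
$\Phi=\{\phi_i\colon X\to X\}_{i\in\Sigma}$ of maps with $\alpha$-H\"older
derivatives and $0<|\phi_i'|<1$, such that the intervals
$\phi_i(\operatorname{int}X)$ are pairwise disjoint. Its \emph{self-conformal set}
is the nonempty compact set $F=\bigcup_i\phi_iF$. Let $\Omega:=\Sigma^{\mathbb N}$,
with shift $\sigma$, and let $\pi\colon\Omega\to F$ be the code map, so that
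$\pi(ix)=\phi_i(\pi x)$.

\begin{defn}
The \emph{geometric potential} is $\xi(ix):=-\ln|\phi_i'(\pi x)|$. The system is
\emph{lattice} if there is a continuous $\psi\colon\Omega\to\R$ such that
$\xi-\psi+\psi\circ\sigma$ takes its values in a discrete subgroup of $\R$, and
\emph{nonlattice} otherwise.
\end{defn}

Let $\delta$ be the Minkowski dimension of $F$. Let $\nu$ be the
$\delta$-conformal measure, that is, the probability measure on $F$ with
$\nu(\phi_iB)=\int_B|\phi_i'|^\delta\dd\nu$ for Borel sets $B\subseteq X$ and
$\nu(\phi_iX\cap\phi_jX)=0$ for $i\ne j$. Let $H$ be the entropy of the
$\sigma$-invariant Gibbs measure of $-\delta\xi$. With $I$ the convex hull of $F$,
let $\G_0$ be the set of \emph{primary gaps}, the components of
$I\setminus\bigcup_i\phi_iI$. For $u\in\Sigma^n$ put
$\phi_u:=\phi_{u_1}\circ\dots\circ\phi_{u_n}$, and let
$\G_n:=\{\phi_uL\mid u\in\Sigma^n,\ L\in\G_0\}$.

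\begin{thm}[Self-Conformal Sets -- Fractal Curvature Measures]\label{thm:main}
Let $F$ be the self-conformal set of a $\mathcal C^{1+\alpha}$ system $\Phi$, and
suppose that $\lambda^1(F)=0$. Then $0<\delta<1$, the limit
\[
c:=\lim_{n\to\infty}\sum_{L\in\G_n}|L|^\delta
\]
exists in $(0,\infty)$, and for $k\in\{0,1\}$ we have $s_k(F)=\delta-k$ and the
following.
\begin{enumerate}
\item\label{it:av} $\widetilde C_k^f(F,\cdot)$ exists and equals $c_k\nu$, where
\[
c_0:=\frac{2^{-\delta}c}{H},\qquad c_1:=\frac{2^{1-\delta}c}{(1-\delta)H}.
\]
\item\label{it:non} If $\Phi$ is nonlattice, then $C_k^f(F,\cdot)$ exists and
equals $c_k\nu$.
\item\label{it:bd} In both the lattice and the nonlattice case,
$\underline C_k^f(F,\R)>0$ and
$\overline C{}_k^f(F,B)\le\overline C{}_k^f(F,\R)<\infty$ for all Borel sets $B$.
\item\label{it:lat} If $\Phi$ is lattice and $\alpha>\delta$, then
$C_k^f(F,\cdot)$ does not exist. In particular this holds for all lattice systems
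of $\mathcal C^2$ maps.
\end{enumerate}
\end{thm}

Parts (\ref{it:av})--(\ref{it:bd}) are due to Kesseb\"ohmer and Kombrink
\cite[Theorem 2.8]{KK10}. That preprint also states Part (\ref{it:lat}) with no
condition on $\alpha$, whereas the journal version \cite{KK12} states it for
analytic maps. Thus Theorem \ref{thm:main} contains the published theorem and
weakens its hypothesis of analyticity. Taking total masses gives the following.

\begin{cor}[Self-Conformal Sets -- Minkowski Content]
In the setting of Theorem \ref{thm:main}, the lower and upper Minkowski contents
of $F$ are positive and finite, and the average Minkowski content is $c_1$. If
$\Phi$ is nonlattice, then $\e^{\delta-1}\lambda^1(F_\e)\to c_1$ as $\e\to0$.
\end{cor}

The only assertion of \cite[Theorem 2.8]{KK10} not covered by Theorem
\ref{thm:main} is nonexistence for $\alpha\le\delta$. This assertion is false, and
the condition in Part (\ref{it:lat}) is sharp.

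\begin{thm}[A Lattice Set with Fractal Curvature Measures]\label{thm:example}
For every $\delta\in(0,1)$ there is a $\mathcal C^{1+\delta}$ system of two maps
with disjoint images and constant geometric potential whose self-conformal set $F$
is Lebesgue null, has dimension $\delta$ and has the fractal curvature measures
\[
C_0^f(F,\cdot)=2^{-\delta}\nu,\qquad
C_1^f(F,\cdot)=\frac{2^{1-\delta}}{1-\delta}\,\nu .
\]
\end{thm}

We know of no earlier example of this kind. The lattice examples of \cite{KK10}
are Minkowski measurable, but there only the total masses converge. Our set is a
rearrangement of the Cantor set whose gaps have lengths $j^{-1/\delta}$, $j\ge1$,
placed from left to right in each generation. Garc\'ia showed that the latter is
generated by $\mathcal C^{1+\delta}$ maps, and it is smoothly conjugate to a
self-similar set; see \cite[Section 4]{ACM}. Sets with such a conjugacy cannot
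serve as counterexamples, by the following result from \cite{KK15}, which our
method also recovers.

\begin{proposition}[$\mathcal C^{1+\alpha}$ Images of Self-Similar Sets]
\label{prop:image}
In the setting of Theorem \ref{thm:main}, suppose that
$\phi_i=g\circ S_i\circ g^{-1}$, where $g$ is a $\mathcal C^{1+\alpha}$
diffeomorphism and the $S_i$ are similarities with $\ln|S_i'|\in a\Z$ for some
$a>0$. Then neither fractal curvature measure of $F$ exists.
\end{proposition}

\section{Preliminaries}\label{sec:prelim}

In this section and the next we assume the hypotheses of Theorem \ref{thm:main}.
Constants implied by $O(\cdot)$ depend only on $\Phi$ and, where there is one, on
a fixed test function.

\subsection{Self-Conformal Sets and their Gaps}

Let $\Sigma^*$ be the set of finite words, including the empty word. We write
$[u]$ for the cylinder of $u\in\Sigma^*$ and $x|_n$ for the first $n$ letters of
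$x\in\Omega$. The intervals $\phi_uX$, $u\in\Sigma^n$, have disjoint interiors, so
no point lies in three of them. Hence $\pi$ is at most two-to-one, and $I$ is
nondegenerate. The sets $\bigcup_{u\in\Sigma^n}\phi_uI$ decrease to $F\ne I$. It
follows that $\G_0$ is finite and nonempty, and that each bounded component of
$\R\setminus F$ equals $\phi_uL$ for exactly one pair
$(u,L)\in\Sigma^*\times\G_0$.

We call the elements of $\G:=\bigcup_n\G_n$ \emph{gaps}, and write $uL:=\phi_uL$
and $\ell(L):=-\ln|L|$. The gaps $iL$, $i\in\Sigma$, are the \emph{children} of
$L$. Each $L\notin\G_0$ is the child of exactly one gap $L^-$. There are constants
$0<b_0\le b_1$ with $\ee^{-b_1}\le|\phi_i'|\le\ee^{-b_0}$, and therefore
\begin{equation}\label{eq:step}
b_0\le\ell(L)-\ell(L^-)\le b_1 .
\end{equation}
For each primary gap $L$ choose a code $x_L\in\Omega$ of one of its endpoints, and
set $x_{uL}:=ux_L$. Then $\pi x_L$ is an endpoint of $L$ and $x_{uL}=ux_L$ for
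every gap $L$.

Put $\xi_u(x):=-\ln|\phi_u'(\pi x)|$, so that $\xi_i(x)=\xi(ix)$ and
$\xi_{uv}(x)=\xi_u(vx)+\xi_v(x)$. By the chain rule and a geometric series, the
functions $\ln|\phi_u'|$, $u\in\Sigma^*$, are $\alpha$-H\"older on $X$ with a
common constant $D$. With $\theta:=\ee^{-\alpha b_0}$ this gives
\begin{equation}\label{eq:dist}
\xi_u(x)-\xi_u(y)=O(\theta^n)\qquad\text{if }x|_n=y|_n,\ n\ge0,
\end{equation}
and, by the mean value theorem,
\begin{equation}\label{eq:gap}
|\ell(uL)-\ell(L)-\xi_u(x_L)|\le D|L|^\alpha\qquad(u\in\Sigma^*,\ L\in\G).
\end{equation}

\subsection{Perron--Frobenius Theory}

For continuous $f\colon\Omega\to\R$ let
$\mathcal Lf(x):=\sum_i\ee^{-\delta\xi_i(x)}f(ix)$. The potential $\xi$ is
H\"older by \eqref{eq:dist}, and $\delta>0$ is the zero of the pressure function
$s\mapsto P(-s\xi)$ \cite{Bedford,MU}. The Ruelle--Perron--Frobenius theorem
\cite[Theorem 1.7]{Bowen} therefore provides a probability measure $\hn$ on
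$\Omega$ and a continuous function $h>0$ with $\int h\dd\hn=1$ such that
\begin{equation}\label{eq:rpf}
\mathcal L^*\hn=\hn,\qquad
\mathcal L^nf\to h\int f\dd\hn\quad\text{uniformly, for every continuous }f.
\end{equation}
The conformal measure is $\nu=\hn\circ\pi^{-1}$ \cite{MU}. The invariant Gibbs
measure is $h\hn$, and $H=\delta\int\xi h\dd\hn$ by the variational principle
\cite[Theorem 1.22]{Bowen}. These are the only facts from the thermodynamic
formalism that we use. The first identity in \eqref{eq:rpf} gives
\begin{equation}\label{eq:cyl}
\hn[uv]=\int_{[v]}\ee^{-\delta\xi_u}\dd\hn .
\end{equation}
By \eqref{eq:dist} with $n=0$, the ratios $\hn[u]/\ee^{-\delta\xi_u(x)}$ and
$\hn[uv]/(\hn[u]\hn[v])$ are thus bounded away from $0$ and $\infty$.

\subsection{A Conserved Weight}

\begin{lem}\label{lem:weight}
For every gap $L$ the limit $W(L):=\lim_n\sum_{u\in\Sigma^n}|uL|^\delta$ exists,
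and
\begin{equation}\label{eq:W}
W(L)=\sum_{i\in\Sigma}W(iL),\qquad
W(L)=h(x_L)\,|L|^\delta\,\ee^{O(|L|^\alpha)}.
\end{equation}
The limit $c$ exists in $(0,\infty)$, and $\delta<1$. Moreover, for
$t\ge t_0:=\max_{L\in\G_0}\ell(L)$,
\begin{equation}\label{eq:cut}
c=\sum_{L\notin\G_0\colon\ \ell(L^-)\le t<\ell(L)}W(L).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{eq:gap}, the sum $W_n(L):=\sum_{u\in\Sigma^n}|uL|^\delta$ lies within a
factor $\exp(\delta D|L|^\alpha)$ of $|L|^\delta\mathcal L^n1(x_L)$. So its upper
and lower limits lie within this factor of $|L|^\delta h(x_L)$. Applying this to
each term of $W_{n+j}(L)=\sum_{v\in\Sigma^j}W_n(vL)$ gives
$\limsup_nW_n(L)\le\ee^{O(\theta^j)}\liminf_nW_n(L)$ for every $j$. Hence $W(L)$
exists and satisfies \eqref{eq:W}, and $c=\sum_{L\in\G_0}W(L)\in(0,\infty)$. The
gaps are disjoint, so $\sum_{L\in\G_n}|L|\to0$, and $c>0$ forces $\delta<1$.

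The set of gaps with $\ell(L)\le t$ is finite, contains $\G_0$ and is closed under
$L\mapsto L^-$. Summing the first identity of \eqref{eq:W} over this set and
cancelling common terms gives \eqref{eq:cut}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with the observations common to all cases. For $t\in\R$ define a measure
$M_t$ on $\Omega\times\R$ by
\[
\int f\dd M_t:=\sum_{L\in\G}|L|^\delta f\bigl(x_L,\ell(L)-t\bigr),
\]
and for $T>0$ put $\overline M_T:=T^{-1}\int_0^TM_t\dd t$. By \eqref{eq:step}, the
sum \eqref{eq:cut} includes all children of the gaps with $t-b_0<\ell(L)\le t$,
and it includes only gaps with $t<\ell(L)\le t+b_1$. Hence, for $t\ge t_0$,
\[
\sum_{t-b_0<\ell(L)\le t}W(L)\le c\le\sum_{t<\ell(L)\le t+b_1}W(L).
\]
Now $W(L)$ is comparable to $|L|^\delta$, and only finitely many gaps have
$\ell(L)\le t_0$. So there is a constant $A>0$ with
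\begin{align}
M_t(\Omega\times[s,s+1])&\le A&&\text{for all }s,t\in\R,\label{eq:upper}\\
M_t(\Omega\times[s,s+b_1])&\ge A^{-1}&&\text{if }s+t\ge t_0.\label{eq:lower}
\end{align}

The curvature measures are obtained from $M_t$ by means of the kernels
\[
\kappa_0(s):=\ee^{\delta s}\mathbf 1_{\{s<0\}},\qquad
\kappa_1(s):=\min\{\ee^{\delta s},\ee^{(\delta-1)s}\},
\]
whose integrals are $1/\delta$ and $1/(\delta(1-\delta))$. For a measure $m$ on
$\Omega\times\R$ and a bounded continuous function $f$ on $\R$, put
\[
J_k(m,f):=2^{k-\delta}\int f(\pi x)\,\kappa_k(s)\dd m(x,s).
\]
The constants of the theorem appear for the measure
\begin{equation}\label{eq:mstar}
m_*:=\frac{\delta c}{H}\,\hn\otimes\lambda^1,\qquad\text{which has}\qquad
J_k(m_*,f)=c_k\int f\dd\nu .
\end{equation}

\begin{lem}\label{lem:curv}
Let $\Gamma_{k,t}:=\e^{\delta-k}C_k(F_\e,\cdot)$, where $2\e=\ee^{-t}$, and let
$f\colon\R\to\R$ be bounded and continuous.
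\begin{enumerate}
\item $\int f\dd\Gamma_{k,t}=J_k(M_t,f)+o(1)$ as $t\to\infty$.
\item If measures $m_n$ obeying the bound \eqref{eq:upper} converge vaguely to
$m$, and $m(\Omega\times\{0\})=0$, then $J_k(m_n,f)\to J_k(m,f)$.
\end{enumerate}
\end{lem}

\begin{proof}
A gap $L$ contains two points of $\partial F_\e$ if $|L|>2\e$ and none otherwise,
and $\lambda^1(F_\e\cap L)=\min\{|L|,2\e\}$. In both cases this says that
\[
\Gamma_{k,t}(L)=2^{k-\delta}|L|^\delta\kappa_k(\ell(L)-t).
\]
Also $\Gamma_{k,t}(F)=0$ and $\Gamma_{k,t}(\R\setminus I)=2^k\e^\delta$. The total
mass of the gaps is bounded, by \eqref{eq:upper} and the exponential decay of
$\kappa_k$, and the mass of each single gap tends to $0$. Given $\eta>0$, we have
$|f-f(\pi x_L)|<\eta$ on $L$ for all but finitely many $L$. This proves (i). For
(ii), the integrand is continuous off $\Omega\times\{0\}$, and its tails are
uniformly small by \eqref{eq:upper}.
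\end{proof}

By \eqref{eq:upper}, and by \eqref{eq:lower} with $s=-b_1-1$, the numbers
$J_k(M_t,1)$ stay between two positive constants for large $t$. Lemma
\ref{lem:curv} therefore gives $s_k(F)=\delta-k$ and Part (\ref{it:bd}) of the
theorem.

A \emph{limit measure} is a vague limit of $M_{t_n}$, or of $\overline M_{t_n}$,
along a sequence $t_n\to\infty$. By \eqref{eq:upper}, every such sequence of
measures has a vaguely convergent subsequence, and every limit measure $m$
satisfies $m(\Omega\times[s,s+1])\le2A$. Translations of $\Omega\times\R$ always
act on the second coordinate.

\begin{lem}\label{lem:limit}
Let $m$ be a limit measure.
\begin{enumerate}
\item For $u\in\Sigma^*$ and bounded Borel functions $f$ of compact support,
\begin{equation}\label{eq:inv}
\int_{[u]\times\R}f\dd m
=\int\ee^{-\delta\xi_u(x)}f\bigl(ux,s+\xi_u(x)\bigr)\dd m(x,s).
\end{equation}
\item If $m$ is translation invariant, then $m=m_*$.
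\end{enumerate}
\end{lem}

\begin{proof}
(i) Both sides define Radon measures, so we may take $f$ continuous. With finitely
many exceptions, the gaps whose chosen code lies in $[u]$ are the gaps $uL$,
$L\in\G$. So for large $t$,
\[
\int_{[u]\times\R}f\dd M_t
=\sum_{L\in\G}|L|^\delta\,\ee^{-\delta\Delta_L}
 f\bigl(ux_L,\ell(L)-t+\Delta_L\bigr),\qquad\Delta_L:=\ell(uL)-\ell(L).
\]
Only gaps with $\ell(L)-t$ in a fixed bounded interval matter. By \eqref{eq:gap},
\eqref{eq:upper} and uniform continuity, replacing $\Delta_L$ by $\xi_u(x_L)$
changes the sum by $o(1)$. Thus \eqref{eq:inv} holds up to $o(1)$ for $M_t$, hence
also for $\overline M_t$, and so it holds for $m$.

(ii) Write $m=m_0\otimes\lambda^1$. Summing \eqref{eq:inv} over $u\in\Sigma$ gives
$\mathcal L^*m_0=m_0$, so $m_0=K\hn$ with $K=\int h\dd m_0$, by \eqref{eq:rpf}. To
find $K$, take a continuous function $g$ on $\R$ with compact support and integral
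$1$. Multiply \eqref{eq:cut} at the level $t+r$ by $g(r)$ and integrate over $r$.
For large $t$ this gives
\[
c=\sum_{L\notin\G_0}W(L)\int_{\ell(L^-)-t}^{\ell(L)-t}g(r)\dd r
 =\int h(x)\int_{s-\xi(x)}^{s}g(r)\dd r\dd M_t(x,s)+o(1).
\]
The second equality uses \eqref{eq:W}, \eqref{eq:upper} and the relation
$\ell(L^-)=\ell(L)-\xi(x_L)+O(|L|^\alpha)$ from \eqref{eq:gap}. The integrand is
continuous with compact support, so we may pass to the limit as in (i). By
Fubini's theorem, $c=K\int h\xi\dd\hn=KH/\delta$.
\end{proof}

\subsection{The Nonlattice Case}

Let $1^n$ be the word of $n$ ones and $o:=111\cdots$. Following the usual
construction of a transfer function (compare \cite[Lemma 1.6]{Bowen}), put
\[
\psi(x):=\lim_{n\to\infty}\bigl(\xi_{1^n}(o)-\xi_{1^n}(x)\bigr),\qquad
\zeta:=\xi-\psi+\psi\circ\sigma .
\]
Consecutive terms of the sequence differ by
$\xi_1(1^no)-\xi_1(1^nx)=O(\theta^n)$. So it converges uniformly, with error
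$O(\theta^n)$, and $\psi$ is continuous. For $u\in\Sigma^*$, $i\in\Sigma$ and
$y\in\Omega$ we obtain
\begin{equation}\label{eq:insert}
\begin{split}
\xi_{u1^ni}(y)-\xi_{u1^n}(y)
&=\xi_i(y)+\xi_{1^n}(iy)-\xi_{1^n}(y)+\xi_u(1^niy)-\xi_u(1^ny)\\
&=\zeta(iy)+O(\theta^n).
\end{split}
\end{equation}
In words, inserting the letter $i$ after a long run of ones shifts the scale by
about $\zeta(iy)$. The next proof shows that a limit measure cannot detect an
insertion made far along the code.

\begin{lem}\label{lem:period}
Every limit measure $m$ is invariant under translation by every value
$\tau=\zeta(iy)$ of $\zeta$.
\end{lem}

\begin{proof}
The oscillation of $\xi_u$ is bounded independently of $u$, so \eqref{eq:inv} and
\eqref{eq:cyl} give
\begin{equation}\label{eq:dom}
m([u]\times[s,s+1])=O(\hn[u]).
\end{equation}
Fix a Lipschitz function $g$ on $\R$ with compact support. By \eqref{eq:dom}, for
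each $t$ the signed measure $E\mapsto\int_{E\times\R}g(s-t)\dd m$ on $\Omega$ has
a bounded density $\rho_t$ with respect to $\hn$. Its cylinder averages
\[
R_u(t):=\frac1{\hn[u]}\int_{[u]}\rho_t\dd\hn
 =\frac1{\hn[u]}\int_{[u]\times\R}g(s-t)\dd m
\]
are bounded and Lipschitz in $t$, uniformly in $u$, again by \eqref{eq:dom}.

Let $v:=y|_n$. For every word $w$ we have $\xi_w=\xi_w(y)+O(\theta^n)$ on $[v]$.
Therefore \eqref{eq:inv}, \eqref{eq:cyl} and \eqref{eq:dom} yield
\[
R_{wv}(t)
=\frac{\int_{[v]\times\R}\ee^{-\delta\xi_w(x)}g(s+\xi_w(x)-t)\dd m}
      {\int_{[v]}\ee^{-\delta\xi_w}\dd\hn}
=R_v\bigl(t-\xi_w(y)\bigr)+O(\theta^n).
\]
Apply this with $(w,t)=(u1^ni,\tau)$ and with $(w,t)=(u1^n,0)$. By
\eqref{eq:insert} the two arguments of $R_v$ differ by $O(\theta^n)$, so
\begin{equation}\label{eq:compare}
R_{u1^niv}(\tau)=R_{u1^nv}(0)+O(\theta^n)\qquad\text{uniformly in }u\in\Sigma^*.
\end{equation}

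For $\hn$-almost every $z$ and for $t\in\{0,\tau\}$, the average of
$|\rho_t-\rho_t(z)|$ over $[z|_j]$ tends to $0$ as $j\to\infty$. This is the
martingale convergence theorem applied to the functions $|\rho_t-q|$,
$q\in\mathbb Q$. For a fixed word $w$ the ratio $\hn[uw]/\hn[u]$ is bounded away
from $0$ independently of $u$. Hence, for such $z$, we have
$R_{(z|_j)w}(t)\to\rho_t(z)$ for every $w$. Put $u=z|_j$ in \eqref{eq:compare},
let $j\to\infty$ and then let $n\to\infty$. The result is $\rho_\tau=\rho_0$
almost everywhere. Thus $\int_{E\times\R}g(s-\tau)\dd m=\int_{E\times\R}g(s)\dd m$
for all $E$ and $g$, as required.
\end{proof}

\begin{proof}[Proof of Part {\rm(\ref{it:non})} of Theorem \ref{thm:main}]
The translations preserving a limit measure form a closed subgroup of $\R$, which
contains the range of $\zeta$. Since $\Phi$ is nonlattice, this subgroup is not
discrete, so it is $\R$. By Lemma \ref{lem:limit}, every limit measure equals
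$m_*$, and hence $M_t\to m_*$. Lemma \ref{lem:curv} and \eqref{eq:mstar} now give
$\Gamma_{k,t}\to c_k\nu$ weakly.
\end{proof}

\subsection{The Lattice Case}

Now let $\psi$ be any continuous function such that $\xi-\psi+\psi\circ\sigma$
takes values in $a\Z$, where $a>0$. Define the \emph{phase} of a gap, and the
closed set of all phases, by
\[
\beta(L):=\ell(L)-\psi(x_L),\qquad Z:=\overline{\beta(\G)+a\Z}.
\]

\begin{lem}\label{lem:null}
If $\lambda^1(Z)=0$, then neither fractal curvature measure of $F$ exists.
\end{lem}

\begin{proof}
Let $m$ be the limit of $M_{t_n}$ along a sequence $t_n\to\infty$ in $a\Z$. It is
nonzero by \eqref{eq:lower}. Like each $M_{t_n}$, it is carried by the closed set
$\{(x,s)\mid s-\psi(x)\in Z\}$. Let $m'$ be the image of $m$ under the proper map
$(x,s)\mapsto(\pi x,s)$. Since $\pi$ is at most two-to-one, the support of $m'$
meets each line $\{p\}\times\R$ inside at most two translates of $Z$. So the
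support contains no such line, and $m'$ is not translation invariant.

Suppose that $C_k^f(F,\cdot)$ exists for some $k$. For bounded continuous $f\ge0$
put
\[
m_f(B):=\int_{\Omega\times B}f(\pi x)\dd m,\qquad
U_j(r):=\int\kappa_j(s-r)\dd m_f(s)\quad(j=0,1).
\]
Lemma \ref{lem:curv}, applied to $M_{t_n+r}$, shows that
$U_k(r)=2^{\delta-k}\int f\dd C_k^f(F,\cdot)$ whenever $m(\Omega\times\{r\})=0$.
So $U_k$ is constant off a countable set. Differentiating the kernels gives, in
the sense of distributions,
\[
U_0=(1-\delta)U_1-U_1',\qquad m_f=\delta U_0+U_0'.
\]
For either value of $k$ it follows that $m_f$ is a multiple of $\lambda^1$. As $f$
was arbitrary, $m'$ is translation invariant, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Part {\rm(\ref{it:lat})} of Theorem \ref{thm:main}]
We have $\xi_u(x)\in\psi(ux)-\psi(x)+a\Z$. By \eqref{eq:gap}, the phase
$\beta(uL)$ therefore lies within $D|L|^\alpha$ of $\beta(L)$ modulo $a$, for
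every $u$. So for each $n$ the image of $Z$ in $\R/a\Z$ is covered by a finite set
and by finitely many closed arcs, one for each $L\in\G_n$, of total length at most
\[
2D\sum_{L\in\G_n}|L|^\alpha
\le2D\max_{L\in\G_n}|L|^{\alpha-\delta}\sum_{L\in\G_n}|L|^\delta .
\]
This tends to $0$ because $\alpha>\delta$ and $c<\infty$. Hence Lemma
\ref{lem:null} applies. For $\mathcal C^2$ maps we may take $\alpha=1>\delta$.
\end{proof}

\subsection{Average Fractal Curvature Measures}

\begin{proof}[Proof of Part {\rm(\ref{it:av})} of Theorem \ref{thm:main}]
Translating $\overline M_T$ by $-r$ gives $T^{-1}\int_r^{T+r}M_t\dd t$. By
\eqref{eq:upper}, the difference between this measure and $\overline M_T$ tends
vaguely to $0$ as $T\to\infty$. Every vague limit point of $\overline M_T$ is thus
translation invariant, and $\overline M_T\to m_*$ by Lemma \ref{lem:limit}. Lemma
\ref{lem:curv} and \eqref{eq:mstar} give
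\[
\frac1T\int_0^T\!\!\int f\dd\Gamma_{k,t}\dd t
=J_k(\overline M_T,f)+o(1)\longrightarrow c_k\int f\dd\nu .
\]
After the substitution $2\e=\ee^{-t}$, the left side is the average in Definition
\ref{def:curv}, except that the range of $t$ is shifted by $\ln2$. The integrand
is bounded, so the shift does not affect the limit.
\end{proof}

\section{Proofs concerning the Special Cases}\label{sec:special}

\subsection{Images of Self-Similar Sets; Proof of Proposition \ref{prop:image}}

Take $\psi(x):=-\ln|g'(g^{-1}\pi x)|$. By the chain rule,
$\xi(ix)-\psi(ix)+\psi(x)=-\ln|S_i'|\in a\Z$. By the mean value theorem,
$\beta(L)=-\ln|g^{-1}L|+o(1)$ as $|L|\to0$. The numbers $\ln|g^{-1}L|$ take only
finitely many values modulo $a$. Hence $Z$ is countable, and Lemma \ref{lem:null}
applies.\qed

\subsection{A Lattice Set with Fractal Curvature Measures; Proof of Theorem
\ref{thm:example}}

Let $\delta\in(0,1)$, $p:=1/\delta$ and $r:=2^{-p}$, and use the alphabet
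$\Sigma=\{0,1\}$. Number the words by reading them as binary expansions with the
\emph{least} significant digit first:
\[
j(u_1\cdots u_n):=2^n+\sum_{l=1}^nu_l2^{l-1}.
\]
This is a bijection from $\Sigma^*$ onto the positive integers, and
$j(iu)=2j(u)+i$. For $w\in\Sigma^n$, the numbers $j(wv)$, $v\in\Sigma^*$, form the
arithmetic progression with first term $j(w)$ and difference $2^n$.

\emph{The set.} Start with $X=X_\varnothing:=[0,\sum_{j\ge1}j^{-p}]$. Divide each
$X_u$, from left to right, into a closed interval $X_{u0}$, an open interval $L_u$
and a closed interval $X_{u1}$, with lengths prescribed by
\[
|L_u|=j(u)^{-p},\qquad|X_u|=\sum_{v\in\Sigma^*}j(uv)^{-p}.
\]
Put $F:=\bigcap_n\bigcup_{u\in\Sigma^n}X_u$. The lengths of the $L_u$ add up to
$|X|$, so $\lambda^1(F)=0$.

\emph{The maps.} We have $|L_{0u}|=r|L_u|$ and $|L_{1u}|=r(1-\gamma_u)|L_u|$,
where
\[
\gamma_u:=1-\Bigl(1+\frac1{2j(u)}\Bigr)^{-p},\qquad
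0<\gamma_u\le\gamma_\varnothing<1,\qquad
\gamma_u\le\frac p{2j(u)}=\frac p2|L_u|^\delta .
\]
Choose a Lipschitz function $q\colon[0,1]\to[0,\infty)$ with $q(0)=q(1)=0$,
$\int_0^1q=1$ and $\max q<1/\gamma_\varnothing$. Define $d\colon X\to\R$ by $d:=r$
on $F$ and
\[
d(x):=r\Bigl(1-\gamma_u\,q\Bigl(\frac{x-\inf L_u}{|L_u|}\Bigr)\Bigr)
\qquad(x\in L_u).
\]
Then $0<\inf d\le d\le r<1$. For $x,y$ in the closure of $L_u$ we have
\[
|d(x)-d(y)|\le C|L_u|^{\delta-1}|x-y|\le C|x-y|^\delta,
\]
with $C$ independent of $u$. In particular
$|d(x)-r|\le C\operatorname{dist}(x,F)^\delta$ on $X$. If $x$ and $y$ do not lie
in the same $L_u$, then the closed interval between them meets $F$, so
$|d(x)-d(y)|\le2C|x-y|^\delta$. Thus $d$ is $\delta$-H\"older. Put
\[
\phi_0(x):=rx,\qquad\phi_1(x):=\min X_1+\int_0^xd(y)\dd y .
\]
These maps are increasing and satisfy $|\phi_iL_u|=|L_{iu}|$. Since $F$ is null,
they also satisfy $|\phi_iX_u|=|X_{iu}|$. As $\phi_i(0)=\min X_i$, induction on
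the length of $u$ gives $\phi_iX_u=X_{iu}$ and $\phi_iL_u=L_{iu}$. So
$\{\phi_0,\phi_1\}$ is a $\mathcal C^{1+\delta}$ system with disjoint images and
self-conformal set $F$.

Both derivatives equal $r$ on $F$, so $\xi\equiv p\ln2$ and the system is lattice.
The pressure $P(-s\xi)=(1-sp)\ln2$ vanishes at $s=\delta$, which is therefore the
dimension of $F$. Moreover $\hn[w]=2^{-n}$ for $w\in\Sigma^n$, $H=\ln2$, and
$c=\lim_n\sum_{2^n\le j<2^{n+1}}1/j=\ln2$.

\emph{The curvature measures.} Fix $w\in\Sigma^n$ and $s<s'$. For large $t$, the
mass $M_t([w]\times[s,s'])$ is the sum of $1/j$ over the integers
$j\equiv j(w)\pmod{2^n}$ in $[\ee^{\delta(t+s)},\ee^{\delta(t+s')}]$. This sum
tends to $2^{-n}\delta(s'-s)$. Hence $M_t\to\delta\,\hn\otimes\lambda^1=m_*$. By
Lemma \ref{lem:curv} and \eqref{eq:mstar}, both fractal curvature measures exist
and have the stated values.\qed

\begin{rmk}
The nonexistence argument in \cite{KK10} conjugates a lattice system to one whose
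derivatives are locally constant on the invariant set. They need not be constant
on the gaps, as the example shows. A fixed distortion factor, denoted there by
$\varrho_{\widetilde M}$, consequently remains in the upper estimate for the gap
lengths, and the lower estimate requires its reciprocal. The two estimates then
involve different periodic functions, while the argument uses the same function in
both.
\end{rmk}

\end{document}
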